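\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dv}{div}

\title{An elementary proof of the density of nodal sets\\ for sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eswarathasan and Letrouit proved that the nodal set of an eigenfunction of a sub-Laplacian, with eigenvalue $\lambda$, is $C\lambda^{-1/2}$-dense for the sub-Riemannian distance. We give a short, self-contained proof. We pull the eigenvalue equation back to a fixed Euclidean ball by a product of flows, and integrate by parts once. The argument uses Taylor's formula and linear algebra, and it is the same at regular and at singular points. It requires no nilpotent approximation, desingularization, ball-box theorem, volume estimate or spectral theory.
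\end{abstract}

\section{Introduction and main result}

\subsection{Eigenfunctions and nodal sets}
On a compact Riemannian manifold, a real Laplace eigenfunction with eigenvalue $\lambda>0$ vanishes somewhere in every ball of radius $C\lambda^{-1/2}$. The classical explanation is that $\lambda$ is the lowest Dirichlet eigenvalue of each nodal domain, whereas the lowest Dirichlet eigenvalue of a ball of radius $\e$ is $O(\e^{-2})$; see for instance \cite{Z}.

Eswarathasan and Letrouit \cite[Theorem 2]{EL} extended this density theorem to all sub-Laplacians, and it is their theorem that we reprove here. Their paper also contains a Courant-type bound and an example related to Yau's conjecture, which we do not revisit. For later work on counting nodal domains in this setting, see \cite{FH,SRS}.

\subsection{Sub-Laplacians}
Let $M$ be a smooth connected manifold without boundary, with a smooth volume $\mu$. Let $X_1,\ldots,X_m$ be smooth vector fields which satisfy H\"ormander's condition: together with their iterated brackets, they span every tangent space of $M$. The associated sub-Laplacian is
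\begin{equation}\label{e:lap}
\Delta=-\sum_{i=1}^m X_i^*X_i=\sum_{i=1}^m\left(X_i^2+b_iX_i\right),\qquad b_i=\dv_\mu X_i .
\end{equation}

The norm of a tangent vector $\xi$ is the infimum of $|a|$ over those $a\in\R^m$ for which $\xi=\sum_i a_iX_i$. This defines the length of curves, the sub-Riemannian distance $d$, and the balls $B_\e(q)=\{x\in M: d(q,x)<\e\}$. Two facts are immediate from the definition: an integral curve of $\pm X_i$, followed for a time $T$, has length at most $T$, and balls are path-connected. By the Chow--Rashevsky theorem, $d$ is finite and continuous. (Our argument also reproves this; see Remark~\ref{r:chow}.)

\begin{example}\label{ex:grushin}
The fields $X_1=\partial_x$ and $X_2=x\partial_y$ on $\R^2$ give the Baouendi--Grushin operator $\partial_x^2+x^2\partial_y^2$. The ball $B_\e(x,y)$ has width of order $\e$ and height of order $\e|x|+\e^2$, so its shape changes as its center approaches the singular line $\{x=0\}$. The difficulty of the density theorem is to obtain a constant which is insensitive to such changes.
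\end{example}

\subsection{Main result: density of the nodal set}
Let $\Omega\subset M$ be a non-empty open set with compact closure; $\Omega=M$ is allowed if $M$ is compact. Having Dirichlet conditions in mind, we define the nodal set of $\varphi:\Omega\to\R$ as
$$
Z_\varphi=\{x\in\Omega:\varphi(x)=0\}\cup\partial\Omega .
$$

\begin{theorem}\label{t:density}
There exists $C>0$, depending only on $\Omega$, $\mu$ and $X_1,\ldots,X_m$, with the following property. If $\lambda>0$ and $\varphi\in C^2(\Omega;\R)$ satisfies $-\Delta\varphi=\lambda\varphi$ in $\Omega$, then $Z_\varphi$ meets $B_\rho(q)$ for every $q\in\overline\Omega$ and every $\rho>C\lambda^{-1/2}$.
\end{theorem}

This contains \cite[Theorem 2]{EL}. In that statement $\varphi$ is a Dirichlet eigenfunction, and $\partial\Omega$ is either empty, or smooth and non-characteristic (at each of its points, some $X_i$ is transverse to it). The nodal set is defined there as the zero set of $\varphi$ in $\overline\Omega$. Since such an eigenfunction is smooth on $\overline\Omega$ and vanishes on $\partial\Omega$ \cite{H,KN}, this is exactly $Z_\varphi$. These regularity results serve only to match the two formulations. Theorem~\ref{t:density} assumes nothing about $\partial\Omega$; for a non-characteristic boundary, Remark~\ref{r:interior} gives the version in which only interior zeros are counted.

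\subsection{Earlier work}
The proof in \cite{EL} follows the Riemannian scheme. It first shows that $\varphi$ restricts to a ground state on each nodal domain. It then bounds the lowest eigenvalue of a small ball, using privileged coordinates, the nilpotent approximation and the ball-box theorem. This bound is shown to be locally uniform near regular points. Singular points are treated by desingularization and by constructing an auxiliary sub-Laplacian on a larger manifold. Frank and Helffer \cite[Theorem 2.2]{FH} later proved the restriction property needed in the first step without any assumption on the boundary.

We know of no other proof in the literature, but there is a standard shortcut. The eigenvalue bound for balls follows, with a Lipschitz cutoff as test function, from the volume doubling theorem of Nagel, Stein and Wainger \cite{NSW}. It also follows from the scaling maps introduced in \cite{NSW} and developed in \cite{TW,MM,SS}. These are charts in which the fields $\e X_i$ are uniformly smooth. Either way, the difficulty is moved into the quoted theorem. There one selects, for each center and each radius, a family of brackets with nearly maximal weighted determinant, and proves that the corresponding exponential map is injective and has image comparable to a ball.

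\subsection{Organization of the paper and new contributions}
Our observation is that a chart is not needed. It is enough to have a map from a fixed Euclidean ball, of any dimension, \emph{into} $B_{L\e}(q)$, along which the fields $\e X_i$ have lifts that are bounded in $C^1$. The map need not be injective, and we never estimate the size of its image from below. In Section~\ref{s:tools} we show that one product of flows of the $X_i$, in an order depending only on $m$ and on the length of the brackets needed, works for all centers and all small radii. In Section~\ref{s:proof} we deduce Theorem~\ref{t:density} by an integration by parts.

The individual ideas have well-known origins. Lifting vector fields to a larger space is due to Rothschild and Stein \cite{RS}, and Proposition~\ref{p:lift} is a weak substitute for the scaling maps mentioned above. Producing new directions by transporting the $X_i$ along each other's flows is the mechanism of Sussmann's orbit theorem \cite{Su}. Lifting with the right inverse $A^{\mathsf T}(AA^{\mathsf T})^{-1}$ and then integrating by parts in the parameters is a finite-dimensional form of a basic device of Malliavin calculus; compare \cite{KS}. Finally, bounding $\lambda$ through the logarithm of a positive solution is the classical argument associated with Jacobi, Picone and Barta. Our contribution is the short construction of Section~\ref{s:tools} and its application to nodal sets.

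\section{Sub-Riemannian tools: products of flows}\label{s:tools}

This section is devoted to the following statement.

\begin{proposition}\label{p:lift}
Let $K\subset M$ be compact. There exist a closed Euclidean ball $D\subset\R^n$ and constants $L,\e_0>0$ such that, for all $q\in K$ and $0<\e\leq\e_0$, there are a smooth map $\Phi:D\to B_{L\e}(q)$ and smooth vector fields $V_1,\ldots,V_m$ on $D$ satisfying
\begin{equation}\label{e:lift}
d\Phi_t\big(V_i(t)\big)=\e X_i(\Phi(t)),\qquad t\in D,\quad 1\leq i\leq m .
\end{equation}
The norms $\|V_i\|_{C^1(D)}$ are bounded independently of $q$ and $\e$.
\end{proposition}

Fix a relatively compact open neighborhood $U$ of $K$. In this section we may assume that the flows $e^{\tau X_i}$ are complete, by multiplying the $X_i$ by a cutoff function equal to $1$ on $U$. Indeed, the trajectories which define $\Phi$ will stay in $U$.

\subsection{Brackets and shifts}
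To each non-empty word $I$ in the letters $1,\ldots,m$, of length $|I|$, we attach a vector field $X_I$ by the rule $X_{Ii}=[X_I,X_i]$. By H\"ormander's condition and compactness, there is $s\geq1$ such that the $X_I$ with $|I|\leq s$ span the tangent space at every point of $U$. From now on, all words have length at most $s$. Choosing local frames among the $X_I$ and using a partition of unity, we obtain smooth one-forms $\omega_I$ on $U$ such that
\begin{equation}\label{e:omega}
\xi=\sum_I\omega_I(\xi)\,X_I(x)\qquad\text{for all }x\in U,\ \xi\in T_xM .
\end{equation}

Let $E$ be the Euclidean space with an orthonormal basis $(e_I)$ indexed by the words. No relation between brackets is imposed in $E$. We define linear maps $S_1,\ldots,S_m:E\to E$, and for $\e\in\R$ a linear map $X^\e$ from $E$ to vector fields, by
$$
S_ie_I=\begin{cases}e_{Ii}&\text{if }|I|<s,\\ 0&\text{if }|I|=s,\end{cases}
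\qquad\qquad X^\e(e_I)=\e^{|I|}X_I .
$$
The symbol $O(\e^{s+1})$ stands for $\e^{s+1}R$, where $R$ is a vector field which is jointly smooth in the base point, in $\e\in\R$ and in the time parameters. Such terms keep this form when they are pushed forward by $e^{\e\tau X_i}$.

\begin{lemma}\label{l:taylor}
For $v\in E$, $\tau\in\R$ and $1\leq i\leq m$,
$$
(e^{\e\tau X_i})_*X^\e(v)=X^\e(e^{\tau S_i}v)+O(\e^{s+1}).
$$
\end{lemma}

\begin{proof}
By linearity we may take $v=e_I$. Since $\frac{d}{d\theta}(e^{\theta X_i})_*Y=(e^{\theta X_i})_*[Y,X_i]$ for any vector field $Y$, Taylor's formula with integral remainder gives
$$
(e^{\theta X_i})_*X_I=\sum_{k=0}^{s-|I|}\frac{\theta^k}{k!}X_{Ii^k}+\theta^{s+1-|I|}R_\theta ,
$$
where $R_\theta$ is smooth and $Ii^k$ is the word $I$ followed by $k$ letters $i$. Set $\theta=\e\tau$ and multiply by $\e^{|I|}$.
\end{proof}

\subsection{Choice of the flows}
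\begin{lemma}\label{l:span}
There exist $n\geq1$, letters $i_1,\ldots,i_n$ and a point $t^0\in\R^n$ such that the vectors
$$
v_j(t)=e^{t_1S_{i_1}}\cdots e^{t_{j-1}S_{i_{j-1}}}e_{i_j},\qquad 1\leq j\leq n,
$$
span $E$ when $t=t^0$.
\end{lemma}

\begin{proof}
Let $G$ be the group of all finite products of matrices $e^{\tau S_i}$. The span of the vectors $ge_k$, for $g\in G$ and $1\leq k\leq m$, is invariant under every $e^{\tau S_i}$, hence under every $S_i$. Since it contains $e_1,\ldots,e_m$, it contains every $e_I$. Thus $E$ has a basis $g_1e_{k_1},\ldots,g_pe_{k_p}$ with $g_\ell\in G$. In the product
$$
g_1\cdot e^{0S_{k_1}}\cdot(g_1^{-1}g_2)\cdot e^{0S_{k_2}}\cdots(g_{p-1}^{-1}g_p)\cdot e^{0S_{k_p}},
$$
write $g_1$ and each $g_{\ell-1}^{-1}g_\ell$ as a product of exponentials, and call the resulting factors $e^{t^0_1S_{i_1}},\ldots,e^{t^0_nS_{i_n}}$. The factors preceding $e^{0S_{k_\ell}}$ have product $g_\ell$. Hence each basis vector $g_\ell e_{k_\ell}$ is one of the $v_j(t^0)$.
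\end{proof}

\subsection{Proof of Proposition \ref{p:lift}}
With the letters given by Lemma~\ref{l:span}, we set
\begin{equation}\label{e:Phi}
\Phi(t)=e^{\e t_1X_{i_1}}\circ\cdots\circ e^{\e t_nX_{i_n}}(q).
\end{equation}
By the chain rule, $\partial_{t_j}\Phi(t)$ is the value at $\Phi(t)$ of the vector field
$$
(e^{\e t_1X_{i_1}})_*\cdots(e^{\e t_{j-1}X_{i_{j-1}}})_*X^\e(e_{i_j})=X^\e(v_j(t))+\e^{s+1}R_j .
$$
The equality, with a smooth remainder $R_j$, comes from $j-1$ applications of Lemma~\ref{l:taylor}. When $\Phi(t)\in U$, we expand $R_j$ by \eqref{e:omega} and get
\begin{equation}\label{e:factor}
d\Phi_t(\eta)=X^\e(A\eta)\big|_{\Phi(t)}\qquad\text{for all }\eta\in\R^n,
\end{equation}
where $A=A(\e,q,t):\R^n\to E$ is the matrix whose $j$-th column is
$$
v_j(t)+\sum_I\e^{s+1-|I|}\,\omega_I\big(R_j|_{\Phi(t)}\big)\,e_I .
$$

The matrix $A$ is a smooth function of $(\e,q,t)$ near the compact set $\{0\}\times K\times\{t^0\}$. On this set its columns are the $v_j(t^0)$, because $s+1-|I|\geq1$. So it is surjective there, by Lemma~\ref{l:span}. Surjectivity is an open condition, so there are $\e_0>0$ and a closed ball $D$ centered at $t^0$ such that $A$ is defined and surjective on a neighborhood of $[0,\e_0]\times K\times D$. We put
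$$
V_i=A^{\mathsf T}(AA^{\mathsf T})^{-1}e_i .
$$
Then $AV_i=e_i$, and \eqref{e:lift} follows from \eqref{e:factor}. The $V_i$ and their $t$-derivatives are continuous on the compact set $[0,\e_0]\times K\times D$, hence uniformly bounded.

Finally, let $L=1+\max_{t\in D}\sum_j|t_j|$. By \eqref{e:Phi}, $\Phi(t)$ is reached from $q$ by following the fields $\pm X_i$ for a total time less than $L\e$. After decreasing $\e_0$, all these trajectories stay in $U$, and $\Phi(D)\subset B_{L\e}(q)$. \qed

\begin{remark}\label{r:chow}
For $\e>0$, the map $\Phi$ is a submersion, by \eqref{e:factor}. Write $\Phi(t^0)=F(q)$, where $F$ is the product of flows in \eqref{e:Phi}. For small $\e$, the set $F^{-1}(\Phi(D))$ is then a neighborhood of $q$ contained in $B_{2L\e}(q)$. Hence $d(q,x)\to0$ as $x\to q$, for every $q\in M$. Since $M$ is connected, the triangle inequality shows that $d$ is finite and continuous.
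\end{remark}

\section{Proof of Theorem \ref{t:density}}\label{s:proof}

We first bound the radius of a small ball on which a solution is positive, and then pass to arbitrary balls. Let $D$, $L$ and $\e_0$ be given by Proposition~\ref{p:lift} for $K=\overline\Omega$.

\subsection{Positive solutions in a small ball}
\begin{lemma}\label{l:positive}
There exists $C_0>0$ with the following property. Let $q\in\Omega$ and $0<\e\leq\e_0$ be such that $B_{L\e}(q)\subset\Omega$. If $u\in C^2(\Omega)$ satisfies $u>0$ and $-\Delta u\geq\lambda u$ in $B_{L\e}(q)$, then $\lambda\e^2\leq C_0$.
\end{lemma}

\begin{proof}
Take $\Phi$ and $V_i$ as in Proposition~\ref{p:lift}, and define on $D$ the functions $w=\log(u\circ\Phi)$ and $\beta_i=\e\,b_i\circ\Phi$. By \eqref{e:lift}, $V_i(f\circ\Phi)=\e(X_if)\circ\Phi$ for every $C^1$ function $f$. Therefore \eqref{e:lap} gives
$$
\lambda\e^2\leq-\e^2\,\frac{\Delta u}{u}\circ\Phi=-\sum_{i=1}^m\Big(V_i^2w+(V_iw)^2+\beta_iV_iw\Big).
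$$
Fix, once and for all, a real smooth function $\chi$ supported in the interior of $D$, with $\int_D\chi^2\,dt=1$. Multiply the inequality by $\chi^2$, integrate with respect to Lebesgue measure, and integrate the terms $V_i^2w$ by parts. With $\dv$ the Euclidean divergence and
$$
a_i=V_i\chi+\tfrac12(\dv V_i-\beta_i)\chi ,
$$
we obtain
$$
\lambda\e^2\leq\sum_{i=1}^m\int_D\Big(2a_i\,\chi V_iw-(\chi V_iw)^2\Big)dt\leq\sum_{i=1}^m\int_Da_i^2\,dt .
$$
The right-hand side does not involve $u$. It is bounded independently of $q$ and $\e$, since the $V_i$ are bounded in $C^1(D)$ and the $b_i$ are bounded on $\overline\Omega$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:density}}
Let $\delta<\infty$ be the diameter of $\overline\Omega$ for the distance $d$. The set $Z_\varphi$ is not empty. This is clear if $\partial\Omega\neq\emptyset$; otherwise $\Omega=M$ is compact and connected, and $\lambda\int_M\varphi\,d\mu=-\int_M\Delta\varphi\,d\mu=0$.

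Suppose that $q\in\overline\Omega$ and that $B_\rho(q)$ does not meet $Z_\varphi$. Then $\rho\leq\delta$. The ball is connected, meets $\overline\Omega$ and avoids $\partial\Omega$, so it lies in $\Omega$, and one of the functions $\pm\varphi$ is positive on it. Lemma~\ref{l:positive} applies with $\e=\min(\rho/L,\e_0)$ and gives
$$
\rho\leq\max\Big(L,\frac{\delta}{\e_0}\Big)\,\e\leq\max\Big(L,\frac{\delta}{\e_0}\Big)\sqrt{C_0}\;\lambda^{-1/2}.
$$
This proves the theorem with $C=\max(L,\delta/\e_0)\sqrt{C_0}$. \qed

\begin{remark}\label{r:interior}
Suppose that $\partial\Omega$ is smooth and non-characteristic, and that $\varphi$ has at least one zero in $\Omega$. Then Theorem~\ref{t:density} holds with $Z_\varphi\cap\Omega$ in place of $Z_\varphi$, for a larger constant.

To see this, we claim that there are $c,\rho_0>0$ such that $\Omega\cap B_{2\rho}(q)$ contains a ball of radius $c\rho$ whenever $q\in\Omega$ and $\rho\leq\rho_0$. By compactness it suffices to consider $q$ near a given point $p\in\overline\Omega$, and only the case $p\in\partial\Omega$ needs an argument. Near $p$, write $\partial\Omega=\{h=0\}$, with $h$ smooth and $X_ih\geq1$ for some $i$. Let $q'=e^{\pm\rho X_i}(q)$, the sign being that of $h(q)$. Then $q'\in\Omega$ and $|h(q')|\geq\rho$. For some $c\in(0,1]$, the variation of $h$ along any curve near $p$ is at most $c^{-1}$ times its length. Hence $B_{c\rho}(q')\subset\Omega\cap B_{2\rho}(q)$, as claimed.

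Now let $B_R(q)$, with $q\in\overline\Omega$, contain no interior zero. Then $R\leq\delta$. Apply the claim with $\rho=\min(R/3,\rho_0)$ at a point of $\Omega\cap B_\rho(q)$. It gives a ball of radius $c\rho$ in $\Omega\setminus Z_\varphi$, so Theorem~\ref{t:density} yields $R\leq\max(3,\delta/\rho_0)\,c^{-1}C\lambda^{-1/2}$.
\end{remark}

\subsection{An example}
For the fields of Example~\ref{ex:grushin}, three flows already give the conclusion of Proposition~\ref{p:lift}. With $q=(x,y)$, let
$$
\Phi(t)=e^{\e t_1X_2}\circ e^{\e t_2X_1}\circ e^{\e t_3X_2}(q)=\big(x+\e t_2,\ y+\e(t_1+t_3)x+\e^2t_1t_2\big).
$$
On any closed ball $D\subset\{t_2\neq0\}$, the identity \eqref{e:lift} holds with
$$
V_1=\partial_{t_2}-\frac{t_1}{t_2}\,(\partial_{t_1}-\partial_{t_3}),\qquad V_2=\partial_{t_1}.
$$
These fields depend neither on $\e$ nor on $q$. The change in the shape of the balls near the singular line is absorbed by $\Phi$, and does not appear in the estimate of Lemma~\ref{l:positive}.

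\end{document}
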